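\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{The Determinant Term, Quark Masses, the Number of Vacua and Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant term of the three-flavor linear sigma model has three minima along the axial circle. We count the true vacua of this model in all 18 fields, for arbitrary nonzero quark masses and any $\theta$, without freezing the scalars. If chiral symmetry is broken in the massless limit, which means $m_\sigma\ge m_{\eta'}/3$, the vacuum is unique for $\theta\ne\pi$ and is one state or one $CP$ pair at $\theta=\pi$. The bound is sharp, since three degenerate vacua appear just beyond it. In the massless limit we also prove that every flavor singlet soliton joining the three minima is classically unstable if the scalar octet mass is at most $\frac43m_{\eta'}$. The factor $\frac43$ is sharp as well.
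\end{abstract}
\maketitle

The light scalar and pseudoscalar nonets are often described by a complex $3\times3$ field $\Sigma$, with a determinant term representing the axial anomaly \cite{Hooft}. T\"ornqvist \cite{Torn} observed that this term gives three minima in the singlet plane $\Sigma=\phi\cdot{\bf 1}$. He asked whether they bear on the strong $CP$ problem, and proposed that a quark is a soliton running between two of them. What is known about these minima falls into three parts:

\begin{itemize}
\item[(i)] For massless quarks, Bai and Dobrescu \cite{Bai} classified all local minima. The three singlet minima lie on one connected orbit of $SU(3)_L\times SU(3)_R$ \cite{Eto}.

\item[(ii)] For massive quarks, the vacua have been worked out in chiral Lagrangians, where the scalars are frozen and only phases vary \cite{Dashen,Witten,Creutz,Smilga,DRVY,GKS}. For three flavors one finds one vacuum, or a $CP$ pair at $\theta=\pi$, and Smilga \cite{Smilga} noted that no metastable state remains at $\theta=0$. Refs.~\cite{Luciano,Hayashi} treat the determinant term in this limit. Related quark models with dynamical scalars have been studied numerically \cite{NJL}.

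\item[(iii)] Solitons between the three minima appear in the singlet truncation of Ref.~\cite{Bala}. Eto, Hirono and Nitta \cite{Eto} showed that they are classically stable in the limit where the $\eta'$ is much lighter than all the scalars.
\end{itemize}

The observed scalars are not heavy compared with the $\eta'$. Moreover, once the moduli of $\Sigma$ can vary, the cubic term can drive first order transitions. Thus neither (ii) nor (iii) carries over automatically to the full model.

We take the kinetic term $\frac12\Tr[\partial\Sigma\,\partial\Sigma^\dagger]$, put $N=\Tr[\Sigma\Sigma^\dagger]$, and use the potential
\begin{align}
V={}&\frac{\mu^2}2N+\frac\lambda4\Tr[\Sigma\Sigma^\dagger\Sigma\Sigma^\dagger]+\frac{\lambda'}4N^2\nonumber\\
&-\kappa\,\RE[e^{-i\theta}\det\Sigma]-\RE\Tr[H\Sigma].\label{V}
\end{align}
Throughout, $\kappa>0$, $\lambda>0$ and $g\equiv\lambda+3\lambda'>0$, so $V$ grows at infinity. The parameters $\lambda,\lambda',\beta,\theta$ of Ref.~\cite{Torn} are our $\lambda/4,\lambda'/4,-\kappa/2,-\theta/3$. A chiral rotation and a shift of $\theta$ bring any invertible mass matrix to $H={\rm diag}(h_1,h_2,h_3)$ with $h_j>0$. By complex conjugation we may take $0\le\theta\le\pi$. We work at tree level, and a vacuum means a global minimum of $V$.

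For $H=0$ the three minima have $|\phi|=v$, the larger root of $\mu^2-\kappa v+gv^2=0$. The $\eta'$, the singlet scalar and the scalar octet then have masses
\begin{gather}
m_{\eta'}^2=3\kappa v,\qquad m_\sigma^2=2gv^2-\kappa v,\nonumber\\
m_8^2=2\lambda v^2+2\kappa v.\label{masses}
\end{gather}
These minima are global precisely when
\begin{equation}
\mu^2\le\frac{2\kappa^2}{9g},\qquad\text{that is,}\qquad m_\sigma\ge\frac{m_{\eta'}}3 .\label{broken}
\end{equation}

We prove three statements.

\begin{itemize}
\item[(A)] Assume (\ref{broken}), and let the $h_j>0$ be arbitrary. For $\theta\ne\pi$ there is exactly one vacuum, and it is analytic in all the parameters. For $\theta=\pi$ there is either one vacuum or one $CP$ conjugate pair, varying continuously with the other parameters. The flavor symmetry of $H$ is never broken. For $\mu^2$ slightly above the bound (\ref{broken}), suitable masses give three degenerate vacua.

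\item[(B)] For $\theta=0$ and $h_j>0$, every local minimum is diagonal with positive entries. Under (\ref{broken}) the vacuum is the only one with $gN>3\mu^2$. In particular there is no metastable state if $\mu^2\le0$.

\item[(C)] Let $H=0$ and let (\ref{broken}) be strict. If $m_8\le\frac43m_{\eta'}$, every nonconstant static solution $\phi(x)\cdot{\bf 1}$ that tends to one of the three minima at each end has a negative mode. If $m_8>\frac43m_{\eta'}$, a soliton without negative modes exists when $m_\sigma$ is large enough at fixed $\kappa,v,\lambda$.
\end{itemize}

The proof of (A) takes six steps. The central one is the third, which shows that the stationary points with the smallest total phase are stable on every sphere $N=$ const.

{\it Step 1: stationary points are diagonal.} Consider a stationary point of $V$, either free or restricted to a sphere. Only the mass term changes under $SU(3)_L\times SU(3)_R$. As in Dashen's argument \cite{Dashen}, stationarity along this group gives
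\[
\Sigma H-H\Sigma^\dagger=H\Sigma-\Sigma^\dagger H=2it\cdot{\bf 1}
\]
with $t$ real. Multiply the first expression by $H$ from the right and the second by $H$ from the left. Subtraction gives $[H^2,\Sigma]=0$. Hence $\Sigma-itH^{-1}$ is Hermitian and commutes with $H$. A flavor rotation that fixes $H$ therefore makes $\Sigma={\rm diag}(z_1,z_2,z_3)$.

Put $r_j=|z_j|^2$ and $L_j=M+\lambda r_j$. Here $M=\mu^2+\lambda'N$ at a free stationary point, while on a sphere $M$ is a Lagrange multiplier. With $(j,k,l)$ a permutation of $(1,2,3)$, the field equations are
\begin{equation}
L_jz_j-\kappa e^{i\theta}\bar z_k\bar z_l=h_j .\label{eom}
\end{equation}
We treat the anomaly as a fourth flavor by defining
\[
\zeta_j=h_jz_j\quad(j\le3),\qquad \zeta_4=\kappa e^{i\theta}\bar z_1\bar z_2\bar z_3,
\]
and $q_j=\RE\zeta_j$. The last two terms of (\ref{V}) are then $-\sum_1^4q_j$. Multiplying (\ref{eom}) by $\bar z_j$ gives
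\begin{equation}
\IM\zeta_1=\dots=\IM\zeta_4=t,\qquad r_jL_j=q_j+q_4 .\label{zeta}
\end{equation}

{\it Step 2: the phases of a minimum.} If $\det\Sigma\ne0$, let $\varphi_j=\arg\zeta_j\in(-\pi,\pi]$ and $\Theta=\sum_1^4|\varphi_j|$. By construction $\sum_1^4\varphi_j=\theta$ modulo $2\pi$. We call a stationary point {\it principal} if $t>0$ and $\sum_1^4\varphi_j=\theta$, or if $\theta=0$ and all $z_j>0$.

Whenever $\Theta>\theta$, the replacement
\begin{equation}
\varphi_j\to\theta|\varphi_j|/\Theta\qquad(j=1,\dots,4)\label{shrink}
\end{equation}
at fixed moduli respects the constraint on the phases and strictly lowers $V$.

For $0<\theta<\pi$ one has $t\neq0$. Indeed $t=0$ would make all $z_j$ real. Then $e^{i\theta}$ would be real, by $\IM\zeta_4=0$ if no $z_j$ vanishes and by (\ref{eom}) otherwise. So the four phases have a common sign, and $\Theta>\theta$ unless the point is principal.

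For $\theta=0$, replacing $z_j$ by $|z_j|$ shows that a minimum has $z_j\ge0$, and (\ref{eom}) then excludes $z_j=0$.

Thus for $\theta<\pi$ every global minimum on a sphere is principal. For $\theta=\pi$ it is real, principal, or the conjugate of a principal point.

{\it Step 3: principal points are stable.} We claim that at a principal point, for any $\theta\in[0,\pi]$, the Hessian in the variables $z_j$ is positive definite along the sphere. At a free principal point with $gN>3\mu^2$ it is positive definite in all six real directions.

Write $\zeta_4=We^{i\psi}$ with $0\le\psi<\pi$, and $k_j=r_jL_j/W$. Vary $\delta z_j=z_ju_j$, where
\[
u_j=a_j+ib_j=e^{i\psi/2}(X_j+iY_j).
\]
The second order term of $V$ is
\[
\delta^2V=\tfrac12\sum_jr_jL_j|u_j|^2-\RE\Big[\bar\zeta_4\sum_{j<k}u_ju_k\Big]+R,
\]
where $R=\lambda\sum r_j^2a_j^2+\lambda'(\sum r_ja_j)^2$. On a sphere one imposes $\sum r_ja_j=0$. In the rotated variables
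\begin{equation}
2\,\delta^2V/W=X^TAX+Y^TBY+2R/W .\label{hess}
\end{equation}
Both $A$ and $B$ have diagonal entries $k_j$. The off-diagonal entries are $-1$ in $A$ and $+1$ in $B$.

Let $e_1=\sum k_j$, $e_2=\sum_{j<l}k_jk_l$ and $\Delta=k_1k_2k_3-e_1$. Then $\det A=\Delta-2$ and $\det B=\Delta+2$. For $t>0$, eq.~(\ref{zeta}) gives $k_j=\sin(\varphi_j+\psi)/\sin\varphi_j$, and hence
\begin{align*}
k_jk_l-1&=\frac{\sin\psi\,\sin(\varphi_j+\varphi_l+\psi)}{\sin\varphi_j\sin\varphi_l},\\
\Delta+2\cos\psi&=\frac{\sin^2\psi\,\sin\theta}{\sin\varphi_1\sin\varphi_2\sin\varphi_3}.
\end{align*}
The second identity is the imaginary part of $e^{i\psi}\prod(k_j-e^{-i\psi})=e^{i\psi}\zeta_1\zeta_2\zeta_3/W^3$. The four phases are positive with sum at most $\pi$, so
\begin{equation}
k_j>0,\quad k_jk_l>1,\quad \Delta>-2,\quad \cos\psi\ge-\Delta/2 .\label{kineq}
\end{equation}
These inequalities also hold at $\theta=0$, where $\psi=0$ and $k_j>1$. They imply that $B$ is positive definite and that $e_1,e_2>3$.

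Next we bound $R$. Put $p_j=r_ja_j$, and let $\langle\cdot\rangle$ denote the average over the three flavors. Then
\begin{align*}
R&=\lambda\sum(p_j-\langle p\rangle)^2+3g\langle p\rangle^2,\\
W\,k\cdot a&=\lambda\sum(r_j-\langle r\rangle)(p_j-\langle p\rangle)+3\langle L\rangle\langle p\rangle,\\
We_1&=\lambda\sum(r_j-\langle r\rangle)^2+3\langle L\rangle\langle r\rangle ,
\end{align*}
with $\langle L\rangle>0$. The Cauchy--Schwarz inequality gives
\[
(Wk\cdot a)^2\le R\Big[\lambda\sum(r_j-\langle r\rangle)^2+3\langle L\rangle^2/g\Big].
\]
On a sphere $\langle p\rangle=0$, and the last term may be dropped. At a free point with $gN>3\mu^2$ we have $\langle L\rangle=\mu^2+g\langle r\rangle<2g\langle r\rangle$. In both cases the bracket is at most $2We_1$. Therefore (\ref{hess}) is bounded below by
\[
F=X^TAX+Y^TBY+\frac{(k\cdot a)^2}{e_1},
\]
where $a=X\cos\frac\psi2-Y\sin\frac\psi2$.

If $\Delta>2$, then $A>0$ and $F>0$. If $\Delta=2$, then $A\ge0$, with a kernel spanned by the positive vector $1/(k_j+1)$. The last term of $F$ is positive on this kernel, so again $F>0$.

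If $\Delta<2$, then $A$ has one negative and two positive eigenvalues. So $F$ has at least five positive eigenvalues, and its determinant is $\det A\det B\cdot\Gamma/e_1$ with
\[
\Gamma=e_1+\cos^2\tfrac\psi2\;k^TA^{-1}k+\sin^2\tfrac\psi2\;k^TB^{-1}k .
\]
It remains to show that $\Gamma<0$. Put $\Pi_\pm=\prod(k_j\pm1)=\Delta+2e_1\pm(e_2+1)$. The row sums of $A$ and $B$ are $k_j-2$ and $k_j+2$, and inversion gives
\begin{align*}
k^TA^{-1}k&=e_1+2-4\Pi_+/(2-\Delta),\\
k^TB^{-1}k&=e_1-2-4\Pi_-/(2+\Delta).
\end{align*}
At fixed $k_j$, $\Gamma$ is a linear function of $\cos\psi$. By (\ref{kineq}) it suffices to check two endpoints:
\begin{align*}
\cos\psi=-\tfrac\Delta2:&\quad \Gamma=-2e_1-3\Delta<0,\\
\cos\psi=1:&\quad \Gamma<2e_1+2-\Pi_+=1-\Delta-e_2<0 .
\end{align*}
This proves the claim.

{\it Step 4: principal points are unique.} Fix a sphere and let $\theta$ run over $[0,\pi)$. By Step 3 and the implicit function theorem, each principal point continues uniquely to nearby $\theta$. It stays principal, because the phases are continuous and share the sign of $t$. By the arguments of Step 2, a limit of principal points is again principal. The sphere is compact, so the number of principal points does not depend on $\theta$.

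At $\theta=0$, use the $r_j$ as coordinates on the triangle $\sum r_j=N$. The terms $\lambda r_j^2/4$ and $-h_j\sqrt{r_j}$ are strictly convex. The second derivative of $\sqrt{r_1r_2r_3}$ is a positive multiple of $(\sum\epsilon_j)^2-2\sum\epsilon_j^2$, where $\epsilon_j=\delta r_j/r_j$. This is not positive, since the $\epsilon_j$ cannot all have the same sign. So $V$ is strictly convex on the triangle, and the number of principal points is one.

For each $\theta<\pi$ we thus have a smooth curve $z(N)$ of minima on spheres. Put $f(N)=V(z(N))$. The free principal points are the zeros of $f'$. By Step 3, $f''>0$ at every zero with $gN>3\mu^2$. Hence there is at most one free principal point with $gN>3\mu^2$.

{\it Step 5: under (\ref{broken}) every vacuum has $gN>3\mu^2$.} This is clear for $\mu^2\le0$, since $\Sigma=0$ is not stationary. Otherwise rescale so that $g=\kappa=1$. Suppose that a stationary point has $\rho^2\equiv N/3\le\mu^2\le2/9$. The sum of the real equations in (\ref{zeta}) eliminates the quartic terms from $V$, leaving
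\begin{align}
V&=\tfrac14(\mu^2N-q_4)-\tfrac34(q_1+q_2+q_3)\nonumber\\
&\ge\tfrac14\rho^2(3\mu^2-\rho)-\tfrac{3\sqrt3}4\rho|h| ,\label{lower}
\end{align}
where $|h|^2=\sum h_j^2$.

We construct a point of lower energy. Define acute angles $\gamma_j$ by $\cos\gamma_j=c_j=\sqrt3h_j/(2|h|)$. Since $\sum c_j^2=3/4$, we have $\sum c_j^2+2c_1c_2c_3\le1$. This is equivalent to $c_3\le-\cos(\gamma_1+\gamma_2)$, so $\sum\gamma_j\ge\pi$. Take $z_j=se^{i\varphi_j}$ with $\varphi_j=\theta\gamma_j/\sum\gamma_k\le\gamma_j$. Then $\varphi_4=0$ and
\begin{equation}
V\le\tfrac32\mu^2s^2+\tfrac34s^4-s^3-\tfrac{\sqrt3}2s|h| .\label{upper}
\end{equation}
Choose $s=\max(2/3,\,3\rho/2)$. The mass term in (\ref{upper}) is then at most that in (\ref{lower}). The remaining part of (\ref{upper}) minus that of (\ref{lower}) increases with $\mu^2$. So it is enough to check, at $\mu^2=2/9$, that
\[
3s^2(s-\tfrac23)^2<\rho^2(\tfrac23-\rho).
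\]
For $0<\rho\le4/9$ the left side is zero. For $4/9<\rho\le\sqrt2/3$, divide by $\rho^2$. The left side is then below $0.02$ and the right side is above $0.19$. Thus the stationary point is not a vacuum.

For $\theta<\pi$, Steps 2, 4 and 5 give exactly one diagonal vacuum. Step 3 and the implicit function theorem make it analytic in the parameters.

{\it Step 6: the case $\theta=\pi$.} A vacuum with $t>0$ is principal and nondegenerate. It continues to $\theta<\pi$ as a principal point with $gN>3\mu^2$, so by Step 4 there is at most one.

The real solutions of (\ref{eom}) are finite in number, by B\'ezout's theorem. Indeed, the leading forms of these three cubics are $z_j(\lambda z_j^2+\lambda'\sum z_k^2)$. A common complex zero with $n\ge1$ nonvanishing components would need $\lambda+n\lambda'=0$, which is false for $n=1,2,3$. Hence all diagonal vacua are isolated.

Let $z^*$ be a real vacuum. For $\theta$ slightly below $\pi$, minimize $V$ on a small ball around $z^*$. The minimizer $z^\theta$ tends to $z^*$ as $\theta\to\pi$, so it is stationary and has $gN>3\mu^2$. The image of $z^\theta$ under (\ref{shrink}) also tends to $z^*$, for the following reasons. If no $z_j^*$ vanishes, then $\Theta(z^*)=\pi$, so $\theta/\Theta\to1$ while each $|\varphi_j|$ tends to $0$ or $\pi$. If $z_1^*=0$, then $z_2^*z_3^*>0$ by (\ref{eom}). Both factors are positive by minimality, so $\varphi_2,\varphi_3\to0$, and the phase of the vanishing entry is immaterial. Since (\ref{shrink}) would lower $V$ inside the ball, $z^\theta$ must be principal.

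Thus every diagonal vacuum with $t\ge0$ is the limit of the unique point found in Step 4. There is therefore exactly one, and any other diagonal vacuum is its complex conjugate. Uniqueness and the growth of $V$ at infinity imply continuity in the parameters.

Finally, for any $\theta$, exchanging two flavors of equal mass preserves $V$ and $t$. Uniqueness forces $z_j=z_k$ whenever $h_j=h_k$. The flavor rotation of Step 1 then acts trivially, so the count holds among all $3\times3$ matrices.

Can three vacua occur at all? Take $H=h\cdot{\bf 1}$, $\theta=\pi$ and $\mu^2=2\kappa^2/(9g)+\delta$. The uniqueness on spheres in Step 4 holds for any $\mu^2$. So the minimum of $V$ is attained in the singlet plane for $\theta<\pi$, and by continuity also at $\theta=\pi$. At $\delta=h=0$ this plane contains four nondegenerate global minima, $\phi=0$, $-v$ and $ve^{\pm i\pi/3}$. To first order in $\delta$ and $h$, their energies are
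\[
0,\qquad \tfrac32\delta v^2+3hv,\qquad \tfrac32\delta v^2-\tfrac32hv .
\]
By the implicit function theorem there is a curve $h=\delta v+O(\delta^2)$ on which the first minimum is degenerate with the last two. For small $\delta>0$ these are three distinct vacua. This completes (A).

The same equations locate the onset of spontaneous $CP$ violation. At $\theta=\pi$ one has $\kappa\zeta_1\zeta_2\zeta_3=-h_1h_2h_3\bar\zeta_4$. When $t\neq0$, the imaginary part gives
\begin{equation}
t^2=q_1q_2+q_1q_3+q_2q_3-h_1h_2h_3/\kappa .\label{dashen}
\end{equation}
By (A) the onset is continuous, so the right side vanishes there. For frozen moduli, $z=v(-1,1,1)$, this becomes $1/h_1=1/h_2+1/h_3+1/(\kappa v^2)$, the familiar form of the phase boundary \cite{Witten,DRVY}.

What becomes of the other singlet minima? We show that any local minimum with $\det\Sigma\neq0$ has $\Theta<2\pi$. Vary $z_j\to z_je^{a_j+ib_j}$, and put $a_4=\sum_1^3a_j$ and $b_4=-\sum_1^3b_j$. The second order terms that contain $b$ are
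\[
\tfrac12\sum_1^4q_jb_j^2+t\sum_1^4a_jb_j .
\]
Stability requires $q_j+q_k\ge0$ for each of the six pairs. If $t=0$, at most one $q_j$ is negative, and $\Theta\le\pi$. If $t\ne0$, the condition says $|\varphi_j|+|\varphi_k|\le\pi$. Then $\Theta\ge2\pi$ forces all $|\varphi_j|=\pi/2$. In that case all $q_j$ vanish, and the mixed term makes the Hessian indefinite.

For small equal masses, the three singlet minima continue to stationary points with $\Theta=\theta$, $2\pi-\theta$ and $2\pi+\theta$. The third is therefore never a local minimum of the full potential. At $\theta=0$ the second is not one either.

More generally, at $\theta=0$ the total phase $\Theta$ is a multiple of $2\pi$, so a local minimum with $\det\Sigma\ne0$ is principal. If instead $z_1=0$, eq.~(\ref{eom}) gives $z_2z_3<0$, and rotating the phase of the negative entry lowers $V$. So every local minimum is principal, and Steps 4 and 5 give (B).

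We now turn to the solitons, and set $H=0$ and $\theta=0$. The static equation in the singlet plane is
\[
\phi''=(\mu^2+g|\phi|^2)\phi-\kappa\bar\phi^2 .
\]
Write $\phi=\rho e^{i\alpha/3}$, $S=|\sin(\alpha/2)|$ and $J=\rho^2\alpha'/3$. Let
\[
U(\rho)=\tfrac g4(\rho^2-v^2)^2-\tfrac\kappa6(\rho-v)^2(2\rho+v)
\]
be the radial potential per flavor. It is positive for $\rho\ne v$ when (\ref{broken}) is strict. The field equation and its first integral are
\begin{align}
J'&=\kappa\rho^3\sin\alpha,\label{J}\\
\rho''&=U'+J^2/\rho^3+2\kappa\rho^2S^2,\label{rho}\\
J\alpha'&=4\kappa\rho^3S^2+3(2U-\rho'^2).\label{first}
\end{align}
By the first integral, any zeros of $\phi$ are simple. We use these equations between such zeros.

Two bounds follow. First, $\rho<v$. At a maximum with $\rho\ge v$, eq.~(\ref{rho}) forces $\rho=v$ and $J=S=0$, which makes $\phi$ constant.

The second bound is of Modica's type \cite{Modica}. The function $P=\rho'^2-2U$ obeys $P'=2\rho'(\rho''-U')$, so by (\ref{rho}) it is monotone in the same sense as $\rho$. On an interval where $\rho$ is strictly monotone, $P$ is thus largest at the end where $\rho$ is largest. That end is a turning point or lies at infinity, and there $P\le0$. Hence $P\le0$ everywhere, and
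\begin{equation}
J\alpha'\ge4\kappa\rho^3S^2 .\label{modica}
\end{equation}

Consider an octet fluctuation $\delta\Sigma=\chi(x)T$, with $T$ Hermitian, traceless and $\Tr\,T^2=1$. Twice the second order energy is
\begin{align*}
Q=\int dx\,\big[&|\chi'|^2+(\mu^2+g\rho^2)|\chi|^2\\
&+2\lambda(\RE\bar\phi\chi)^2+\kappa\,\RE\phi\chi^2\big].
\end{align*}
Put $\chi=\phi(a+ib)$, integrate by parts, and use the field equation. This gives
\begin{align}
Q=\int dx\,\big[&\rho^2(b'+2Ja/\rho^2)^2+\rho^2a'^2\nonumber\\
&+(2\lambda\rho^4+2\kappa\rho^3\cos\alpha-\tfrac43J\alpha')\,a^2\big].\label{Q}
\end{align}
We choose $b$ so that the first square vanishes. Then $b$ tends to constants at $\pm\infty$. These are Goldstone directions, and cutting them off over a length $\ell$ costs only $O(1/\ell)$.

Now take $a=S^{4/3}$. It is not identically zero, since $\phi'\neq0$ at the minimum of $\rho$ by the first integral. At a zero of $\phi$ the function $\chi$ is continuous and all boundary terms vanish. Eq.~(\ref{Q}) becomes
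\[
Q=\int dx\,\big[\tfrac43S^{2/3}J\alpha'\cos\alpha+2(\lambda\rho+\kappa\cos\alpha)\rho^3S^{8/3}\big].
\]
By (\ref{J}),
\begin{align*}
(JS^{2/3}\sin\alpha)'={}&\tfrac13S^{2/3}J\alpha'(1+4\cos\alpha)\\
&+2\kappa\rho^3S^{8/3}(1+\cos\alpha).
\end{align*}
Subtracting this total derivative and applying (\ref{modica}), we obtain
\begin{align}
Q&=\int dx\,\big[2(\lambda\rho-\kappa)\rho^3S^{8/3}-\tfrac13S^{2/3}J\alpha'\big]\nonumber\\
&\le2\int dx\,(\lambda\rho-\tfrac53\kappa)\rho^3S^{8/3}.\label{neg}
\end{align}
By (\ref{masses}), $m_8\le\frac43m_{\eta'}$ is the same as $\lambda v\le\frac53\kappa$. Since $\rho<v$, it gives $Q<0$. This is the first half of (C).

For the second half, fix $\kappa$, $v$ and $\lambda v>\frac53\kappa$, and let $g\to\infty$. For a nonnegative coercive potential with finitely many zeros, a connection of least energy between two zeros exists if the least energies obey the strict triangle inequality \cite{Monteil}. Here they do, since all three are equal by symmetry. Such a soliton has no negative singlet mode. By flavor symmetry the other modes decouple into eight copies of (\ref{Q}).

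The energy of this soliton is at most that of the sine-Gordon kink with $\rho=v$, which does not depend on $g$. Per flavor it is also at least $2\int_{\min\rho}^v\sqrt{2U}\,d\rho$. Hence $\min\rho\to v$. At the minimum of $\rho$, eqs.~(\ref{rho}) and (\ref{first}) give $-U'\le2U/\rho+O(1)$. It follows that $v-\rho$ and $U$ are $O(1/g)$ everywhere. Since $0\le2U-\rho'^2\le2U$, eq.~(\ref{first}) yields $|\alpha'|=2m_{\eta'}S+o(1)$ uniformly in $x$.

By (\ref{modica}), $\alpha$ is strictly monotone between multiples of $2\pi$. Each such passage costs at least $1-o(1)$ times the kink energy, so there is only one. We may take $\alpha$ to increase from $0$ to $2\pi$.

Expanding $\int(\rho a'+Ga/\rho)^2dx\ge0$ gives
\[
\int\rho^2a'^2dx\ge\int(G'-G^2/\rho^2)\,a^2dx .
\]
Insert this in (\ref{Q}) with $G=-\frac43m_{\eta'}v^2\cos(\alpha/2)$. The terms in $S^2$ cancel up to $o(1)$, leaving
\[
Q\ge v^2\big[m_8^2-\tfrac{16}9m_{\eta'}^2+o(1)\big]\int a^2dx .
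\]
This is nonnegative for large $g$, which completes (C).

For the choice $\mu=0$ of Ref.~\cite{Torn} and any $\lambda'\ge0$, one has $\lambda v\le gv=\kappa$. All singlet solitons are then unstable. With $m_{\eta'}=958$ MeV, stability would require a scalar octet above about 1.28 GeV, which is heavier than the $a_0(980)$. Condition (\ref{broken}), on the other hand, only requires $m_\sigma$ to exceed about 320 MeV.

In conclusion, whenever the three axial minima are the lowest states of the massless model, nonzero quark masses leave one vacuum, or at most two at $\theta=\pi$. With a light scalar octet the singlet solitons between the minima are unstable, so they cannot represent quarks. These are classical statements about the potential (\ref{V}). We have not counted the metastable minima with $\Theta=2\pi-\theta$ for $\theta\ne0$, and we have not classified solitons outside the singlet plane.

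\end{document}
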